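\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lang}{\mathcal{B}}
\newcommand{\alf}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Short proofs of mixing properties in coded systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Epperlein, Kwietniak and Oprocha proved that mixing, the strong property $P$, weak mixing and total transitivity coincide for coded systems, and that a mixing coded system need not have a point of odd period. We give a short, self-contained proof. The equivalences come from one lemma on residues. The example consists of walks in the unit interval with steps $\pm\alpha$ and $\pm(1-\alpha)$, where $\alpha$ is irrational. We also correct, and then prove, the accompanying criterion for mixing of synchronized systems.
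\end{abstract}
\maketitle

\section{Introduction}

This note is about recurrence in \emph{coded systems}, the shift spaces obtained by concatenating words from a given list in all possible ways and taking the closure. The class is due to Blanchard and Hansel \cite{BH}. It contains the synchronized systems, and hence the transitive sofic shifts. We compare the following properties of a coded system $X$:
\begin{enumerate}[(a)]
\item $X$ is topologically mixing;
\item $X$ has the strong property $P$;
\item $X$ is topologically weakly mixing;
\item $X$ is totally transitive;
\item $X$ has two periodic points whose least periods are coprime.
\end{enumerate}
The main theorem of Epperlein, Kwietniak and Oprocha \cite[Theorem 7.3]{EKO} says that (a)--(d) are equivalent, and that they imply (e) for synchronized systems but not for all coded systems. For synchronized systems the implication (d)$\Rightarrow$(a) appears earlier in \cite[Proposition 4.8]{MO}. Ahmadi Dastjerdi and Dabbaghian Amiri \cite{AD} gave a second proof of (d)$\Rightarrow$(a), a proof of (b) when the lengths of the generators have no common divisor, and a second example.

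In both \cite{EKO} and \cite{AD} the route from (d) to (a) has three stages. A totally transitive system with dense periodic points is weakly mixing \cite{Banks}; weak mixing gives long intervals of return times \cite{F}; and these return times are then prolonged by repeating a loop. Property (b) is treated separately. In \cite{EKO} this takes a lemma on positions of words, the Frobenius coin problem, and results of Blanchard \cite{B92}.

We use none of these outside results. Each of (a)--(d) immediately shows that the return times of any word have greatest common divisor $1$. From this alone, a maximality argument produces a concatenation of generators in which a given word occurs in every residue class modulo $m$. Both (a) and (b) are read off from that concatenation. Its existence is essentially \cite[Lemma 6.1]{EKO}, where it is deduced from mixing; the gain comes from proving it first. Inserting powers of a generator and padding words to a common length are devices found in both earlier papers.

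The larger saving is in the example. In \cite{EKO} the generators are built recursively from markers and Thue--Morse blocks, and odd periods are excluded first from sofic approximations and then from their closure. The example in \cite{AD} starts from a mixing minimal shift, whose existence is a theorem in its own right \cite{P}. One of its points labels the edges of the graph $\Z$, and one analyses the walks with periodic labels. We use instead a version of the charge constrained shift \cite[Example 1.2.7]{LM} with irrational charges. Sums of letters are bounded, so the sum over a period vanishes, and irrationality makes the period even. The underlying graph is that of \cite{AD} with a Sturmian sequence as the labeling. Sturmian shifts are not mixing, so the proof of mixing in \cite{AD} does not apply. We get mixing by placing each generator at an odd position inside another one, as in \cite[Lemma 5.1]{EKO}. Here this needs no recursion, only a small translation of the interval.

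One clause of \cite[Theorem 7.3]{EKO} cannot be proved as printed. It asserts that (e) implies (a) for synchronized systems, and this is false even for sofic shifts (Example~\ref{ex:false}; the phenomenon is also noted in \cite[Section 5]{MMTW}). The equivalence holds once each of the two periodic points is required to contain a synchronizing word. We prove this corrected clause, and every other assertion of the theorem as it stands.

Section 2 fixes the terminology. Section 3 proves that (a)--(d) are equivalent, and Section 4 gives the example. Section 5 deals with synchronized systems and ends with the complete statement, Theorem~\ref{thm:main}.

\section{Notation and definitions}

Our terminology follows \cite{LM}. Shift spaces are nonempty and two-sided, alphabets are finite, and $\sigma$ is the shift map. A shift space is \emph{nontrivial} if it has more than one point. We write $\lang(X)$ for the set of nonempty words occurring in $X$, and $|w|$ for the length of $w$. If $w=aub$, with $a$ and $b$ possibly empty, then $u$ is a \emph{subword} of $w$ and occurs at \emph{position} $|a|$.

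Let $Q$ be a nonempty set of nonempty words, and let $Q^+$ be the set of their finite concatenations. The \emph{coded system generated by $Q$} is the shift space $X$ for which $\lang(X)$ consists of the nonempty subwords of elements of $Q^+$. For $w\in Q^+$ it contains the two-sided periodic point $w^\infty$.

For $u,v\in\lang(X)$ put
\[
N(u,v)=\{|uw| : uwv\in\lang(X)\},
\]
where $w$ may be empty. A shift space $X$ is
\begin{enumerate}
\item \emph{transitive} if every set $N(u,v)$ is nonempty;
\item \emph{totally transitive} if every $N(u,v)$ contains a multiple of each $n\ge1$;
\item \emph{weakly mixing} if any two sets $N(u,v)$ and $N(u',v')$ intersect;
\item \emph{mixing} if every $N(u,v)$ is cofinite in $\N$.
\end{enumerate}
It has the \emph{strong property $P$} if, given $u_1,\ldots,u_k\in\lang(X)$ of equal length, one can choose $n$ so that for every finite sequence $i_1,\ldots,i_t$ in $\{1,\ldots,k\}$ there are words $w_1,\ldots,w_{t-1}$ of length $n$ with $u_{i_1}w_1u_{i_2}\cdots w_{t-1}u_{i_t}\in\lang(X)$. Coded systems are clearly transitive.

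A word $s\in\lang(X)$ is \emph{synchronizing} if $us,sv\in\lang(X)$ implies $usv\in\lang(X)$. It follows from the definition that a word of $\lang(X)$ with a synchronizing subword is itself synchronizing. A transitive shift space with a synchronizing word is \emph{synchronized}. Such a shift space is coded \cite{BH}.

\section{Coprime return times imply mixing and property $P$}

Throughout this section $X$ is the coded system generated by $Q$. We pass through the familiar aperiodicity condition
\begin{equation}\label{star}
\gcd N(u,u)=1\quad\text{for every }u\in\lang(X). \tag{$*$}
\end{equation}

\begin{lemma}\label{lem:easy}
Each of the properties \textup{(a)--(d)} implies \eqref{star}.
\end{lemma}
\begin{proof}
Let $d=\gcd N(u,u)$, and take letters $c,c'$ with $cu,uc'\in\lang(X)$. If $\ell\in N(u,cu)$, then $\ell+1\in N(u,u)$. Hence $d=1$ as soon as $N(u,cu)$ contains a multiple of $d$. Property (d) provides such a multiple directly. Each of (a), (b), (c) provides an element of $N(u,cu)\cap N(u,u)$; for (b), apply the definition to the two words $uc'$ and $cu$.
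\end{proof}

\begin{lemma}\label{lem:residues}
Assume \eqref{star}, and let $u\in\lang(X)$ and $m\ge1$. Then there is $W\in Q^+$ in which $u$ occurs at positions from every residue class modulo $m$.
\end{lemma}
\begin{proof}
For $W\in Q^+$ let $R(W)\subset\Z/m\Z$ be the set of residues of the positions of $u$ in $W$. Choose $W$ for which $R=R(W)$ has the most elements; then $R\ne\emptyset$. If $\ell\in N(W,W)$, then some $W'\in Q^+$ contains $W$ at two positions $i$ and $i+\ell$. Thus $R(W')$ contains both $R+i$ and $R+i+\ell$, and maximality forces $R+\ell=R$. The integers $\ell$ with $R+\ell=R$ form a group, which contains $1$ by \eqref{star}. So $R=\Z/m\Z$.
\end{proof}

\begin{theorem}\label{thm:equiv}
For a coded system, each of \textup{(a)--(d)} is equivalent to \eqref{star}.
\end{theorem}
\begin{proof}
Plainly (a) implies (c) and (d). By Lemma~\ref{lem:easy} it remains to derive (a) and (b) from \eqref{star}. Fix $g\in Q$ and let $m=|g|$.

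(a) Given $u,v\in\lang(X)$, take $W$ from Lemma~\ref{lem:residues} for $u$, and take a word $avb\in Q^+$. If $u$ occurs in $W$ at position $i$, then the words $Wg^javb\in Q^+$ show that
\[
|W|+|a|-i+jm\in N(u,v)\quad\text{for all }j\ge0.
\]
Since $i$ takes every value modulo $m$, the set $N(u,v)$ is cofinite.

(b) Given $u_1,\ldots,u_k\in\lang(X)$ of equal length, apply Lemma~\ref{lem:residues} to each and let $W$ be the concatenation of the resulting words. Each $u_i$ still occurs in $W$ in every residue class, so it occurs at some position $mj_i$. Fix $J>\max_i j_i$ and put
\[
V_i=g^{J-j_i}\,W\,g^{j_i}\in Q^+.
\]
Every $V_i$ has length $|W|+mJ$ and contains $u_i$ at position $mJ$. Therefore any concatenation $V_{i_1}\cdots V_{i_t}$ contains $u_{i_1},\ldots,u_{i_t}$ in this order, separated by gaps of the fixed length $n=|W|+mJ-|u_1|$.
\end{proof}

In \cite[Theorem 3.1]{EKO} the implication (d)$\Rightarrow$(a) is given in a local form. We do not need that form, but it too has a direct proof. Here transitivity and mixing have their usual meaning in terms of open sets.

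\begin{proposition}
Let $T=\sigma^k$ with $k\ge1$, and let $D\subset X$ be a closed set with nonempty interior and $T(D)\subset D$. If $(D,T)$ is totally transitive, then it is mixing.
\end{proposition}
\begin{proof}
The homeomorphism $T$ maps the interior of $D$ into itself, so by transitivity this interior is dense in $D$. It therefore suffices to consider nonempty sets $U,V\subset D$ that are open in $X$. Fix $g\in Q$, $m=|g|$ and $0\le r<m$. Transitivity of $T^m$, applied to $T^r(U)$ and $V$, gives $x\in U$ and $n\ge0$ with $n\equiv r\pmod m$ and $T^nx\in V$. Let $u$ and $v$ be central blocks of $x$ and $T^nx$, of equal length, whose cylinders lie in $U$ and $V$. Some $W\in Q^+$ contains $u$ at a position $i$ and $v$ at position $i+kn$. In $W^{km}g^{kj}W$, take $u$ from the first copy of $W$ and $v$ from the last. This shows that $T^{n+m|W|+mj}(U)$ meets $V$ for all $j\ge0$. As $r$ was arbitrary, $(D,T)$ is mixing.
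\end{proof}

\section{A mixing coded system with only even periods}

Fix an irrational $\alpha\in(0,1)$, and take as the alphabet the four real numbers
\[
\alf=\{\alpha,\ \alpha-1,\ -\alpha,\ 1-\alpha\}.
\]
A \emph{loop} is a sequence $t_0,t_1,\ldots,t_k$ in $[0,1)$, with $k\ge1$ and $t_0=t_k=0$, whose steps $t_i-t_{i-1}$ belong to $\alf$. Its \emph{label} is the word formed by these steps. Let $Q$ be the set of labels of loops, and let $X_\alpha$ be the coded system generated by $Q$. Loops can be concatenated, so $Q^+=Q$. The loop $0,\alpha,0$ has a label $g$ of length $2$.

\begin{theorem}\label{thm:example}
The coded system $X_\alpha$ is mixing, and all its periodic points have even period. Consequently, no set of generators of $X_\alpha$ contains a word of odd length.
\end{theorem}
\begin{proof}
The sum of the letters of a word in $\lang(X_\alpha)$ is a difference of two points of $[0,1)$, so its absolute value is less than $1$. If $w^\infty\in X_\alpha$, this applies to every power of $w$, so the letters of $w$ sum to $0$. Each letter is congruent to $\pm\alpha$ modulo $1$. The sum is therefore congruent to $r\alpha$ for an integer $r$ of the same parity as $|w|$. Since $\alpha$ is irrational, $r=0$ and $|w|$ is even. In particular, this holds for any word $w$ in any set of generators.

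For mixing it is enough to show that $N(U,V)$ is cofinite for $U,V\in Q$, because every word of $\lang(X_\alpha)$ is a subword of an element of $Q$. Let $U$ label the loop $t_0,\ldots,t_k$, and write $\{\cdot\}$ for the fractional part. The odd multiples of $\alpha$ are dense modulo $1$, so there is an odd $n\ge1$ with $\{n\alpha\}+\max_i t_i<1$. Walk along
\[
0,\ \{\alpha\},\ \{2\alpha\},\ \ldots,\ \{n\alpha\},
\]
where each step is $\alpha$ or $\alpha-1$. Then follow $t_0,\ldots,t_k$ translated by $\{n\alpha\}$, and finally retrace the first $n$ steps back to $0$. This is a loop, and its label has the form $aUb$ with $|b|=n$. For every $j\ge0$ we now have
\begin{equation}\label{eq:gaps}
Ug^jV\in Q\qquad\text{and}\qquad aUb\,g^jV\in Q.
\end{equation}
The gaps between $U$ and $V$ have lengths $2j$ and $n+2j$, and these cover all large integers.
\end{proof}

\begin{remark}\label{rem:binary}
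The example in \cite{EKO} uses two letters, and ours is easily recoded to do the same. Let $\tau$ replace the letters $\alpha$, $-\alpha$, $\alpha-1$, $1-\alpha$ by the words $1$, $100$, $10000$, $1000000$, respectively, and let $Y$ be generated by $\tau(Q)$. Note that $|\tau(w)|\equiv|w|\pmod 2$.

Cutting before each $1$ shows that a point of $Y$ with period $p$ is a shift of $\tau(w)^\infty$ for some $w$ with $|\tau(w)|=p$. For each $j$ the word $\tau(w^j)1$ occurs in some $\tau(W)$ with $W\in Q$, and the same cutting shows that $w^j$ occurs in $W$. Hence $w^\infty\in X_\alpha$, so $|w|$ and $p$ are even.

If $u$ is a subword of $\tau(U)$ with $U\in Q$, then \eqref{eq:gaps} with $V=U$ shows that, in $Y$, the set $N(u,u)$ contains $|\tau(U)|$, $|\tau(U)|+4$ and $|\tau(U)|+|\tau(b)|$. Since $|\tau(b)|$ is odd, \eqref{star} holds and $Y$ is mixing.
\end{remark}

\section{Synchronized systems}

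We first show that (e) by itself does not give mixing.

\begin{example}\label{ex:false}
Let $X$ be the sofic shift generated by the two words $001001$ and $02$. The letter $2$ occurs only at the end of a generator, so it is synchronizing. The points $(001)^\infty$ and $(02)^\infty$ lie in $X$ and have least periods $3$ and $2$. But both generators have even length, so any two occurrences of the letter $2$ are an even distance apart. Thus $X$ is not mixing.
\end{example}

The trouble is that $(001)^\infty$ contains no synchronizing word. The next lemma restates the folklore criterion \cite[Lemma 7.2]{EKO}, which concerns cycles in the Fischer cover, in terms of periodic points. The first half of the proof is the standard one given there.

\begin{lemma}\label{lem:sync}
A nontrivial synchronized system $X$ is mixing if and only if it has two periodic points with coprime least periods, each of which contains a synchronizing word.
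\end{lemma}
\begin{proof}
Let $X$ be mixing, and let $s$ be a synchronizing word. By extending $s$ we may assume that it contains two different letters. There are words $u,v$ with $|v|=|u|+1$ and $sus,svs\in\lang(X)$. Gluing repeatedly along $s$ gives $(su)^\infty,(sv)^\infty\in X$. The least periods of these points exceed $1$ and divide consecutive integers, so they are distinct and coprime.

Conversely, suppose that $w^\infty\in X$ contains a synchronizing word, so that some power $w^r$ is synchronizing. Given $u\in\lang(X)$, transitivity provides a word $uaw^rbu\in\lang(X)$. Gluing $uaw^r$, $w^{r+1}$ and $w^rbu$ along $w^r$ gives $uaw^{r+1}bu\in\lang(X)$. Hence $\gcd N(u,u)$ divides $|w|$. Two such points with coprime periods therefore yield \eqref{star}, and $X$ is mixing by Theorem~\ref{thm:equiv}.
\end{proof}

In particular, every mixing synchronized system has a point of odd period (a trivial one is a fixed point). It follows that $X_\alpha$ is not synchronized and contains no mixing sofic shift. So it cannot be approximated from within by mixing shifts of finite type. The same is true of its binary version $Y$.

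Theorems~\ref{thm:equiv} and~\ref{thm:example}, Remark~\ref{rem:binary} and Lemma~\ref{lem:sync} together give the full result.

\begin{theorem}\label{thm:main}
For a nontrivial coded system $X$, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item topological mixing;
\item the strong property $P$;
\item topological weak mixing;
\item total transitivity.
\end{enumerate}
If $X$ is synchronized, these properties imply \textup{(e)}. More precisely, they then hold if and only if $X$ has two periodic points with coprime least periods, each containing a synchronizing word. Finally, there is a coded system over a two-letter alphabet which satisfies \textup{(a)--(d)} and has only even periods, and hence fails \textup{(e)}.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AD} D. Ahmadi Dastjerdi and M. Dabbaghian Amiri, \emph{Mixing coded systems}, Georgian Math. J., doi:10.1515/gmj-2017-0058; arXiv:1507.08048.

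\bibitem{Banks} J. Banks, \emph{Regular periodic decompositions for topologically transitive maps}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 505--529.

\bibitem{B92} F. Blanchard, \emph{Fully positive topological entropy and topological mixing}, Symbolic dynamics and its applications, Contemp. Math. \textbf{135}, Amer. Math. Soc., 1992, 95--105.

\bibitem{BH} F. Blanchard and G. Hansel, \emph{Syst\`emes cod\'es}, Theoret. Comput. Sci. \textbf{44} (1986), 17--49.

\bibitem{EKO} J. Epperlein, D. Kwietniak and P. Oprocha, \emph{Mixing properties in coded systems}, arXiv:1503.02838 (2015). Statements and numbering refer to the arXiv version.

\bibitem{F} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.

\bibitem{LM} D. Lind and B. Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

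\bibitem{MMTW} B. Marcus, T. Meyerovitch, K. Thomsen and C. Wu, \emph{Factorizable embeddings and the period of an irreducible sofic shift}, arXiv:2508.02554 (2025).

\bibitem{MO} T. K. S. Moothathu and P. Oprocha, \emph{Syndetic proximality and scrambled sets}, arXiv:1108.1280 (2011).

\bibitem{P} K. Petersen, \emph{A topologically strongly mixing symbolic minimal set}, Trans. Amer. Math. Soc. \textbf{148} (1970), 603--612.

\end{thebibliography}

\end{document}
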